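\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\RHom}{\opname{RHom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\Tor}{\opname{Tor}}
\newcommand{\gldim}{\opname{gldim}}
\newcommand{\prdim}{\opname{pr.dim}}
\newcommand{\grade}{\opname{grade}}
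\newcommand{\rad}{\opname{rad}}
\newcommand{\im}{\opname{im}}
\newcommand{\Spec}{\opname{Spec}}
\newcommand{\MCM}{\opname{MCM}}
\newcommand{\Cl}{\opname{Cl}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\numberwithin{equation}{section}

\begin{document}

\title{Common non-commutative resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete Gorenstein singularity with a non-commutative crepant resolution $\End_R(M)$. We show that every reflexive module which lies in $\add M$ outside a curve is, together with $M$, a summand of a module whose endomorphism ring has finite global dimension. Consequently, any two non-commutative crepant resolutions are dominated by a common non-commutative resolution if $\dim R\leq 4$, or if the singular locus has dimension at most one. Both bounds are sharp. For an isolated singularity with a cluster tilting module, every relative singularity category embeds into one obtained from a fixed one by adding finitely many exceptional objects. On the way, we extend Iyama's finiteness theorem to arbitrary modules over arbitrary finite $k[[s]]$-algebras.
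\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, any two resolutions of a variety are dominated by a third. This makes it possible to compare resolutions at all: discrepancies and $K$-equivalence are defined on such a common roof.

Following Van den Bergh \cite{VdB} and Dao, Iyama, Takahashi \& Vial \cite{DITV}, one may also resolve a singularity $R$ by an algebra $\End_R(M)$ of finite global dimension. Kalck \& Yang \cite{KY} study such a resolution through its relative singularity category. They work mainly with rings of finite Cohen--Macaulay type, where the Auslander algebra dominates all resolutions given by maximal Cohen--Macaulay modules. Outside finite type there is no largest resolution. Moreover, if $M$ and $M'$ give resolutions, then $M\oplus M'$ need not give one.

This article asks whether further summands can be added to restore finite global dimension. For Artin algebras, and for lattices over one-dimensional orders in semisimple algebras, this is Iyama's finiteness theorem \cite{Iyama03,IyamaRej}. In higher dimension, the closest result that we know treats syzygies of modules of finite length over regular rings \cite{DIITWY}. We treat singularities with a non-commutative crepant resolution, and determine the dimensions in which common resolutions always exist.

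\subsection{Setup}
Let $k$ be an algebraically closed field of characteristic $0$, and let $R$ be a commutative complete local Noetherian $k$-algebra with residue field $k$. All modules are finitely generated.

\begin{definition}
Let $R$ be a normal Gorenstein domain and $M\neq 0$ a reflexive $R$-module. The algebra $\End_R(M)$ is a \emph{non-commutative resolution} (NCR) if it has finite global dimension. It is \emph{crepant} (an NCCR) if it is moreover a maximal Cohen--Macaulay $R$-module. We say that $\End_R(N)$ \emph{dominates} $\End_R(M)$ if $M\in\add N$.
\end{definition}

Blowing up points and smooth curves adds copies of their derived categories. The next definition describes the corresponding local non-commutative pieces.

\begin{definition}
A triangulated category is \emph{elementary} if it has a finite semiorthogonal decomposition whose components are equivalent to $\cd^b(\mod k)$ or to bounded derived categories of hereditary $k[[s]]$-orders.
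\end{definition}

\subsection{Main results}

\begin{theorem}\label{t:main}
Let $R$ be a normal Gorenstein domain with an NCCR $\Lambda=\End_R(M)$. Let $X$ be a reflexive $R$-module such that
\[
Z=\{\fp\in\Spec R\mid X_\fp\notin\add M_\fp\}
\]
has dimension at most one. Then there is an NCR $\Gamma=\End_R(N)$ with $M\oplus X\in\add N$, and a semiorthogonal decomposition
\[
\cd^b(\mod\Gamma)=\langle \mathcal{E},\ \cd^b(\mod\Lambda)\rangle
\]
with $\mathcal{E}$ elementary. If $\dim Z\leq 0$, one can arrange that $\mathcal{E}$ has a full exceptional collection.
\end{theorem}

\begin{corollary}\label{c:common}
Let $R$ be a normal Gorenstein domain which has an NCCR.
\begin{itemize}
\item[(a)] If $\dim R\leq 4$, then every reflexive $R$-module is a summand of a module giving an NCR. In particular, any two NCRs are dominated by a third.
\item[(b)] If the singular locus of $R$ has dimension at most one, then any two NCCRs are dominated by a common NCR.
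\end{itemize}
\end{corollary}

\begin{example}
Take $R$ regular and $M=R$. Theorem \ref{t:main} shows that every vector bundle on the punctured spectrum is a summand of a module giving an NCR. The same holds for every reflexive module which is locally free outside a curve.
\end{example}

None of these bounds can be improved.

\begin{theorem}\label{t:sharp}
For every $d\geq 5$ there is a normal complete hypersurface singularity over $\C$ of dimension $d$, with singular locus of dimension $d-3$, having two NCCRs $\End_R(M)$ and $\End_R(M')$ such that
\[
\gldim\End_R(M\oplus M'\oplus N)=\infty\qquad\text{for every $R$-module $N$.}
\]
Moreover, over $P=\C[[x_1,\dots,x_d]]$ there is a reflexive module $X$ such that $\gldim\End_P(P\oplus X\oplus N)=\infty$ for every $P$-module $N$.
\end{theorem}

\subsection{Consequences for relative singularity categories}
Let $R$ be an isolated Gorenstein singularity. Suppose that $M\in\MCM(R)$ has $R$ as a summand and that $A=\End_R(M)$ has finite global dimension. If $e\in A$ is the projection onto $R$, the \emph{relative singularity category} of \cite{KY} is
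\[
\Delta_R(A)=\cd^b(\mod A)/\thick(eA).
\]
Recall from \cite{Iyama07} that $M$ is \emph{$n$-cluster tilting} if $\add M$ consists exactly of the $X\in\MCM(R)$ with $\Ext^i_R(M,X)=0$ for $0<i<n$, and also exactly of those with $\Ext^i_R(X,M)=0$ for $0<i<n$. The case $n=1$ is that of finite type. Every isolated Gorenstein quotient singularity of dimension $d\geq2$ has such a module with $n=d-1$.

\begin{theorem}\label{t:relative}
Let $M$ be an $n$-cluster tilting module over an isolated Gorenstein singularity $R$, and put $\Lambda=\End_R(M)$. For every $X\in\MCM(R)$ there is $N\in\MCM(R)$ with $M\oplus X\in\add N$ such that $\Gamma=\End_R(N)$ has finite global dimension and
\[
\Delta_R(\Gamma)=\langle E_1,\dots,E_m,\ \Delta_R(\Lambda)\rangle
\]
for exceptional objects $E_1,\dots,E_m$.
\end{theorem}

So $\MCM(R)$ is the directed union of the subcategories $\add N$ which give resolutions. This directed system replaces the Auslander algebra. By Lemma \ref{l:idempotent}(a), any finitely many relative singularity categories of $R$ embed fully faithfully into one of the categories $\langle E_1,\dots,E_m,\Delta_R(\Lambda)\rangle$.

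\begin{remark}
Our method needs an NCCR or a cluster tilting module. We do not know whether common resolutions exist for all isolated singularities with an NCR, see Question \ref{q:general}.
\end{remark}

\subsection{Idea of the proof}
We replace $X$ by the $\Lambda$-module $Y=\Hom_R(M,X)$ and use induction on its projective dimension $b$. For each submodule $L\subseteq\Ext^b_\Lambda(Y,\Lambda)$ we construct a map $Y\to Y_L$ which cuts this top Ext-module down to $L$ and leaves the lower ones unchanged. Crepancy ensures that $Y_L$ is again reflexive.

In this way the modules of projective dimension at most $b$ form, modulo smaller ones, a category whose objects are modules of dimension at most one and in which every submodule is a subobject. We prove a finiteness theorem for all such categories.

For objects of finite length, Iyama's radical chain does this. In dimension one there are two difficulties: the generic endomorphism rings need not be semisimple, and not every module map is a morphism. We therefore filter the category by the radical chain of its generic fibre. Each layer turns out to have kernels. These realise all \emph{reflexive} lattices over an order in a semisimple algebra, and reflexive lattices suffice to reach finite global dimension.

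\subsection{Contents}
Section \ref{s:idempotents} recalls how idempotents decompose derived categories. Section \ref{s:subobjects} contains the finiteness theorem in dimension one. In Section \ref{s:cutting} we construct the modules $Y_L$ and prove a general statement for Noether algebras. Section \ref{s:gorenstein} applies it to Gorenstein singularities, and Section \ref{s:five} proves Theorem \ref{t:sharp}. Section \ref{s:related} discusses related work.

\section{Idempotents and semiorthogonal decompositions}\label{s:idempotents}

\subsection{Notations}
A \emph{Noether algebra} is a module-finite algebra over a complete local Noetherian ring. Its left and right global dimensions agree, and equal the maximum of the projective dimensions of its finitely many simple modules. Modules are right modules unless stated otherwise, and $gh$ means first $h$, then $g$.

For a left or right module $T$ over a Noether algebra $A$ we write $T^*=\Hom_A(T,A)$ and
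\[
\grade T=\inf\{i\mid \Ext^i_A(T,A)\neq0\}.
\]
We denote by $G_0(A)$ the Grothendieck group of $\mod A$.

A subcategory of an additive category is \emph{finite} if it equals $\add U$ for some object $U$. By its algebra we mean $\End(U)$, which is well defined up to Morita equivalence. The ideal of morphisms factoring through a subcategory $\cu$ is denoted by $[\cu]$, and $[U]=[\add U]$. In a semiorthogonal decomposition $\langle\mathcal A,\mathcal B\rangle$ we have $\Hom(\mathcal B,\mathcal A)=0$.

\subsection{Removing an idempotent}
The following lemma is well known, compare \cite{APT}. We include the short proof.

\begin{lemma}\label{l:idempotent}
Let $\Gamma$ be a Noether algebra and $f\in\Gamma$ an idempotent such that $\gldim f\Gamma f<\infty$. Put $I=\Gamma f\Gamma$, and let $\cd^b_{\Gamma/I}\subseteq\cd^b(\mod\Gamma)$ consist of the complexes whose cohomology is annihilated by $I$.
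\begin{itemize}
\item[(a)] We have $\cd^b(\mod\Gamma)=\langle\cd^b_{\Gamma/I},\thick(f\Gamma)\rangle$ and $\thick(f\Gamma)\cong\cd^b(\mod f\Gamma f)$. In particular, $G_0(\Gamma)\cong G_0(\Gamma/I)\oplus G_0(f\Gamma f)$.
\item[(b)] Assume that $\gldim\Gamma/I<\infty$, and that $I$ has a finite resolution by right modules in $\add f\Gamma$ or by left modules in $\add\Gamma f$. Then $\gldim\Gamma<\infty$ and $\cd^b_{\Gamma/I}\cong\cd^b(\mod\Gamma/I)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The functor $-\otimes^{\mathsf L}_{f\Gamma f}f\Gamma$ identifies the perfect complexes over $f\Gamma f$ with $\thick(f\Gamma)$. For $U\in\cd^b(\mod\Gamma)$, the cone of $Uf\otimes^{\mathsf L}_{f\Gamma f}f\Gamma\to U$ lies in $\cd^b_{\Gamma/I}$, which is the right orthogonal of $f\Gamma$. Finally, $\cd^b_{\Gamma/I}$ has a bounded $t$-structure with heart $\mod\Gamma/I$.

(b) For the first claim we may assume, by symmetry, that the resolution is by right modules. Then $\Gamma/I$, and hence every $\Gamma/I$-module, has finite projective dimension over $\Gamma$. By (a) the same holds for all $\Gamma$-modules.

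Since $f\Gamma\otimes_\Gamma\Gamma/I=0=\Gamma/I\otimes_\Gamma\Gamma f$, either resolution shows that $\Tor_i^\Gamma(\Gamma/I,\Gamma/I)=0$ for $i>0$. So $\Gamma\to\Gamma/I$ is a homological epimorphism, and restriction is fully faithful on derived categories \cite[Theorem 4.4]{GL}. Its image is generated by $\mod\Gamma/I$ and therefore equals $\cd^b_{\Gamma/I}$.
\end{proof}

\section{Rejective chains in dimension one}\label{s:subobjects}

\subsection{Categories with subobjects}

\begin{setup}\label{S:sub}
Let $O$ be a field or the ring $k[[s]]$, and let $B$ be a module-finite $O$-algebra. Let $\cc$ be an additive $O$-linear category with a faithful $O$-linear functor to the category of finitely generated left $B$-modules. We denote an object and its underlying module by the same letter. We assume:
\begin{itemize}
\item[(S)] For every $V\in\cc$ and every submodule $L\subseteq V$, there is an injective morphism in $\cc$ with image $L$ through which every morphism to $V$ with image in $L$ factors.
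\end{itemize}
\end{setup}

By (S) we regard submodules as objects of $\cc$. Idempotents split through their images, so $\cc$ is a Krull--Schmidt category. We stress that a $B$-linear map between two objects need not be a morphism.

\begin{definition}
The \emph{trace} of a subcategory $\cu'$ in an object $U$ is the sum of the images of all morphisms from objects of $\cu'$ to $U$. A \emph{rejective chain} is a sequence
\[
\cu_0\supseteq\cu_1\supseteq\dots\supseteq\cu_m=0
\]
of finite subcategories such that the trace of $\cu_{j+1}$ in every object of $\cu_j$ belongs to $\cu_{j+1}$. Its \emph{layers} are the algebras of the categories $\cu_j/[\cu_{j+1}]$.
\end{definition}

In a rejective chain, a morphism to $U\in\cu_j$ factors through $\cu_{j+1}$ if and only if its image lies in the trace of $\cu_{j+1}$. The next lemma and its proof are Iyama's \cite{Iyama03}. We only need to observe that they work in Setup \ref{S:sub}.

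\begin{lemma}\label{l:finite-length}
If $V\in\cc$ has finite length, then there is a rejective chain with $V\in\cu_0$ which consists of objects of finite length and has semisimple layers.
\end{lemma}

\begin{proof}
Put $V_0=V$ and $V_{j+1}=(\rad\End_\cc V_j)V_j$. By Nakayama's lemma, $V_m=0$ for some $m$. Let $\cu_j=\add(V_j\oplus\dots\oplus V_m)$. By (S), the object $V_{j+1}$ is the sum of the images of morphisms $V_j\to V_{j+1}$. Hence every $W\in\cu_j$ is the sum of the images of morphisms from $V_j$.

Let $U\in\cu_j$ be indecomposable and not in $\cu_{j+1}$. Then $U\cong\varepsilon V_j$ for an idempotent $\varepsilon$, and $U'=\varepsilon V_{j+1}$ is a summand of $V_{j+1}$. Let $g\colon W\to U$ be a radical morphism in $\cu_j$. For each $h\colon V_j\to W$, the composite $gh$ is a radical endomorphism of $V_j$. Thus $\im g\subseteq U\cap V_{j+1}=U'$.

All morphisms from $\cu_{j+1}$ to $U$ are radical, so the trace of $\cu_{j+1}$ in $U$ is $U'$. Moreover, all radical morphisms to $U$ vanish in $\cu_j/[\cu_{j+1}]$.
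\end{proof}

\subsection{Reflexive lattices over orders}
Let $O=k[[s]]$ and $K=k((s))$. Let $\Omega$ be an $O$-order in a semisimple $K$-algebra $\Sigma$. A \emph{lattice} is an $\Omega$-module which is free over $O$. Duals are taken with respect to $\Omega$.

For a lattice $\fb$, the map $\fb\to\fb^{**}$ becomes bijective over $K$. So we have $\fb\subseteq\fb^{**}\subseteq\fb\otimes_OK$. A homomorphism $\fb\to\fc$ of lattices, extended to $K$, sends $\fb^{**}$ into $\fc^{**}$. Duals of lattices are reflexive, since $\fb^*\to\fb^{***}$ is a split injection between lattices of equal rank.

\begin{lemma}\label{l:orders}
There is a reflexive lattice $\fa$ with $\Omega\in\add\fa$ such that $\End_\Omega(\fa)$ has finite global dimension and an elementary derived category.
\end{lemma}

\begin{proof}
Define full reflexive lattices $\fa_j\subseteq\Sigma$ by $\fa_0=\Omega$ and
\[
\Omega_j=\End_\Omega(\fa_j)=\{x\in\Sigma\mid x\fa_j\subseteq\fa_j\},\qquad J_j=\rad\Omega_j,\qquad \fa_{j+1}=(J_j\fa_j)^{**}\subseteq\fa_j.
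\]
Then
\[
\Omega_j\subseteq\{x\in\Sigma\mid xJ_j\subseteq J_j\}\subseteq\Omega_{j+1}.
\]
An ascending chain of orders in $\Sigma$ stabilises, since all its members lie in the dual of the first one under the trace form. Choose $m$ with $\Omega_m=\Omega_{m+1}$. Then $\Omega_m$ is the left order of its radical, so it is hereditary by \cite[Theorems 39.11 and 39.14]{Reiner}.

Put $\cv_j=\add(\fa_j\oplus\dots\oplus\fa_m)$ and fix $j<m$. For $\fb\in\cv_j$ let $\fb^\circ$ be the sum of the images of all maps $\fa_j\to\fb$. We claim that $(\fb^\circ)^{**}=\fb$. This is clear for $\fb=\fa_j$. Suppose that it holds for $\fa_l$. Each $x\in J_l$ defines a map $\fa_l\to\fa_{l+1}$ which sends $\fa_l^\circ$ into $\fa_{l+1}^\circ$, and hence $\fa_l$ into $(\fa_{l+1}^\circ)^{**}$. So the reflexive lattice $(\fa_{l+1}^\circ)^{**}$ contains $J_l\fa_l$ and equals $\fa_{l+1}$. The claim follows by induction and additivity.

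Now let $U=\varepsilon\fa_j$ be an indecomposable summand which is not in $\cv_{j+1}$. Since $\varepsilon\in\Omega_{j+1}$, we have $U'=\varepsilon\fa_{j+1}\in\cv_{j+1}$. A radical map $g\colon\fb\to U$ in $\cv_j$ sends $\fb^\circ$ into $J_j\fa_j$. By the claim it sends $\fb$ into $U'$. Therefore, on $\cv_j$,
\[
[\cv_{j+1}](-,U)=\rad(-,U)\cong\Hom_\Omega(-,U').
\]
So Lemma \ref{l:idempotent}(b) applies to the pair $\cv_j\supseteq\cv_{j+1}$, with semisimple quotient. Descending induction on $j$ shows that $\fa=\fa_0\oplus\dots\oplus\fa_m$ has the required properties.
\end{proof}

\subsection{The finiteness theorem}

\begin{proposition}\label{p:chain}
In Setup \ref{S:sub}, let $O=k[[s]]$. For every $V\in\cc$ there is a rejective chain with $V\in\cu_0$ whose layers have finite global dimension and elementary derived categories.
\end{proposition}

\begin{proof}
Let $\cc_K$ have the same objects as $\cc$, with all morphism spaces and underlying modules tensored with $K$. It satisfies Setup \ref{S:sub} over $K$: a submodule of $W\otimes_OK$ is realised by its preimage in $W$. Lemma \ref{l:finite-length} gives a rejective chain $\cv_0\supseteq\dots\supseteq\cv_m=0$ in $\cc_K$ with semisimple layers, such that $\cv_0$ contains the given object. Let $\cc_i\subseteq\cc$ consist of the objects which belong to $\cv_i$ when viewed in $\cc_K$.

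We show by descending induction on $i$ that every $V\in\cc_i$ has a chain as required with $\cu_0\subseteq\cc_i$. The objects of $\cc_m$ are those of finite length, so Lemma \ref{l:finite-length} settles the case $i=m$. Let $i<m$.

\emph{Step 1. The quotient category.} For $W\in\cc_i$ let $rW\subseteq W$ be the preimage of the trace of $\cv_{i+1}$ in $W\otimes_OK$. Then $rW\in\cc_{i+1}$, and $W/rW$ is torsion-free. A morphism to $W$ factors through $\cc_{i+1}$ if and only if its image lies in $rW$. Hence the morphism spaces of
\[
\overline\cc=\cc_i/[\cc_{i+1}]
\]
are torsion-free. After tensoring with $K$ they become those of the semisimple category $\cv_i/[\cv_{i+1}]$.

\emph{Step 2. The category $\overline\cc$ has kernels.} Let $g\colon W_1\to W_2$ be a morphism in $\cc_i$ and put $W_0=g^{-1}(rW_2)$. This submodule contains $rW_1$.

We first check that $W_0\in\cc_i$, working in $\cc_K$. By semisimplicity there is $h\colon W_2\to W_1$ with $ghg\equiv g$ modulo $[\cv_{i+1}]$. Idempotents lift modulo any ideal of a finite-dimensional algebra, so there is an idempotent $\varepsilon\equiv hg$. Then $g\equiv g\varepsilon$. Thus an element $w$ satisfies $gw\in rW_2$ if and only if $\varepsilon w\in rW_1$. So in $\cc_K$ we have
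\[
W_0=(1-\varepsilon)W_1\oplus\varepsilon(rW_1)\in\cv_i.
\]

By (S), a morphism $u\colon W\to W_1$ with $gu=0$ in $\overline\cc$ factors through $W_0$. If a morphism $W\to W_0$ has image in $rW_1$, then it factors through $rW_1\in\cc_{i+1}$. Hence $W_0\to W_1$ is a monomorphism in $\overline\cc$, and it is a kernel of $g$.

\emph{Step 3. Realising reflexive lattices.} Let $V\in\cc_i$, and assume as we may that $V\notin\cc_{i+1}$. By Step 1, $\Omega=\End_{\overline\cc}(V)$ is an order in a semisimple $K$-algebra. Consider the functor $F=\Hom_{\overline\cc}(V,-)$ to $\Omega$-lattices.

Let $\fa$ be a reflexive lattice. Dualising a free presentation of $\fa^*$ gives an exact sequence
\[
0\to\fa\to\Omega^p\to\Omega^q
\]
such that every map $\fa\to\Omega$ extends to $\Omega^p$. The last arrow is $F(g)$ for some $g\colon V^p\to V^q$. Let $W$ be the kernel of $g$ in $\overline\cc$, so that $FW\cong\fa$.

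The map $\Hom_{\overline\cc}(W,V)\to\Hom_\Omega(\fa,\Omega)$ is surjective by the extension property. It is also injective. Indeed, its source is torsion-free, and over $K$ the monomorphism $W\to V^p$ splits. Taking kernels, we obtain $\End_{\overline\cc}(W)\cong\End_\Omega(\fa)$. Altogether,
\[
\End_{\overline\cc}(V\oplus W)\cong\End_\Omega(\Omega\oplus\fa).
\]

\emph{Step 4. Conclusion.} Choose $\fa$ as in Lemma \ref{l:orders} and put $U=V\oplus W$. By induction there is a suitable chain starting with some $\cu_1\subseteq\cc_{i+1}$ which contains $rU$. Let $\cu_0$ be the additive closure of $U$ and $\cu_1$. The trace of $\cu_1$ in $U$ is $rU$, so the extended chain is rejective. Its new layer is $\End_{\overline\cc}(U)$, which is Morita equivalent to $\End_\Omega(\fa)$.
\end{proof}

Applied to the category of all $B$-modules, this removes the reducedness assumptions from the one-dimensional results of \cite{IyamaRej,Leuschke}.

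\begin{corollary}\label{c:curves}
Let $B$ be any module-finite $k[[s]]$-algebra. Every $B$-module is a summand of a $B$-module whose endomorphism ring has finite global dimension.
\end{corollary}

\begin{proof}
In a rejective chain we have $[\cu_{j+1}](-,U)\cong\Hom(-,U')$ on $\cu_j$, where $U'\in\cu_{j+1}$ is the trace of $\cu_{j+1}$ in $U$. Now combine Proposition \ref{p:chain} with Lemma \ref{l:idempotent}(b).
\end{proof}

\section{Cutting down the top Ext-module}\label{s:cutting}

In this section $A$ is a module-finite $R$-algebra of finite global dimension. For an integer $b\geq 1$ we write
\[
H=\Ext^b_A(-,A).
\]
This is a contravariant functor to left $A$-modules. Recall that $\prdim Y\leq b$ if and only if $\Ext^i_A(Y,A)=0$ for all $i>b$.

\subsection{The modules $Y_L$}

\begin{proposition}\label{p:cut}
Let $\prdim Y\leq b$, and let $L\subseteq H(Y)$ be a submodule such that $\grade H(Y)/L>b$. Then there is a complex
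\[
Y\xrightarrow{\ \iota\ }Y_L\to P^1\to\dots\to P^l
\]
with projective modules $P^j$ which has the following properties.
\begin{itemize}
\item[(a)] We have $\prdim Y_L\leq b$. The map $\Ext^i_A(\iota,A)$ is bijective for $0<i<b$, and $H(\iota)$ is injective with image $L$.
\item[(b)] For every module $W$ with $\prdim W\leq b$, the sequence
\[
0\to\Hom_A(P^l,W)\to\dots\to\Hom_A(P^1,W)\to\Hom_A(Y_L,W)\to\Hom_A(Y,W)
\]
is exact. The image of its last map is $\{g\mid\im H(g)\subseteq L\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Q_\bullet$ be a finite projective resolution of the left module $T=H(Y)/L$. By the assumption on the grade, the sequence
\[
0\to Q_0^*\to\dots\to Q_b^*\to Q_{b+1}^*
\]
is exact. Let $C$ be the image of its last map. Then $Q_0^*\to\dots\to Q_b^*$ is a projective resolution of $C$. It follows that $H(C)=T$, that $\Ext^i_A(C,A)=0$ for $i\neq0,b$, and that every map $C\to A$ extends to $Q^*_{b+1}$.

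Let $W$ have a projective resolution $G_b\to\dots\to G_0$. Place $G_{b-j}^*$ in homological degree $j$. This gives a complex $G^*$ of projective left modules with zeroth homology $H(W)$. We make two observations.
\begin{itemize}
\item[(i)] \emph{Every map $H(W)\to T$ equals $H(\varphi)$ for some $\varphi\colon C\to W$.} Indeed, it lifts to a chain map $G^*\to Q_\bullet$, whose dual induces $\varphi$.
\item[(ii)] \emph{A map $\varphi\colon C\to W$ extends to $Q_{b+1}^*$ if and only if $H(\varphi)=0$.} The condition is clearly necessary. Conversely, lift $\varphi$ to the resolutions and dualise. If $H(\varphi)=0$, then the resulting chain map $G^*\to Q_\bullet$ is null-homotopic. The last component of a homotopy is a map $G_0^*\to Q_{b+1}$. Its dual, followed by $G_0\to W$, extends $\varphi$.
\end{itemize}

By (i), choose $\xi\colon C\to Y$ such that $H(\xi)$ is the projection onto $T$. Define $Y_L$ as the pushout of $\xi$ and the inclusion $C\subseteq Q^*_{b+1}$. There is an exact sequence
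\begin{equation}\label{e:pushout}
0\to C\to Y\oplus Q_{b+1}^*\to Y_L\to 0.
\end{equation}
Put $P^j=Q^*_{b+1+j}$, with the differentials of $Q^*$. The map $Y_L\to P^1$ is zero on $Y$ and is the differential on $Q^*_{b+1}$.

Apply $\Hom_A(-,A)$ to \eqref{e:pushout}. The map to $C^*$ is surjective, and so is $H(\xi)$. Hence the long exact sequence gives (a).

For (b), identify $\Hom_A(Q_j^*,W)$ with $W\otimes_AQ_j$. The kernel of $\Hom_A(Y_L,W)\to\Hom_A(Y,W)$ is the module of cycles in $W\otimes_AQ_{b+1}$. Since $\Tor_j^A(W,T)=0$ for $j>b$, the sequence in (b) is exact. Finally, $g\colon Y\to W$ factors through $\iota$ if and only if $g\xi$ extends to $Q^*_{b+1}$. By (ii) this means $H(\xi)H(g)=0$, that is, $\im H(g)\subseteq L$.
\end{proof}

\subsection{Completing a module}

\begin{setup}\label{S:G}
For each $i\geq 1$ let $\cs_i$ be a Serre subcategory of the category of left $A$-modules. We assume that every object of $\cs_i$ has grade at least $i+2$ and dimension at most one over $R$. Put
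\[
\cg=\{Y\in\mod A\mid \Ext^i_A(Y,A)\in\cs_i\text{ for all }i\geq1\}.
\]
\end{setup}

\begin{lemma}\label{l:reflexive}
Every $Y\in\cg$ is the kernel of a map between projective modules.
\end{lemma}

\begin{proof}
Let $E$ be the cone of $Y^*\to\RHom_A(Y,A)$. Its cohomology in degree $i$ has grade at least $i+2$. So $\RHom_A(E,A)$ has cohomology in degrees $\geq2$ only. Since $Y$ is perfect, there is a triangle
\[
\RHom_A(E,A)\to Y\to\RHom_A(Y^*,A)\to\RHom_A(E,A)[1].
\]
Hence $Y\cong Y^{**}$, and it remains to dualise a presentation of $Y^*$.
\end{proof}

\begin{theorem}\label{t:algebra}
In Setup \ref{S:G}, let $Y\in\cg$. Then there is $N\in\cg$ with $A\oplus Y\in\add N$ such that $\Gamma=\End_A(N)$ has finite global dimension and
\[
\cd^b(\mod\Gamma)=\langle\mathcal E,\ \cd^b(\mod A)\rangle
\]
with $\mathcal E$ elementary. If all $\cs_i$ consist of modules of finite length, then $\mathcal E$ has a full exceptional collection.
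\end{theorem}

\begin{proof}
We use induction on $b=\prdim Y$, and show in addition that we can achieve $\prdim N\leq b$. If $Y$ is projective, take $N=A$. Let $b\geq1$.

Let $\fc\subseteq R$ be the annihilator of $H(Y)$. By Noether normalisation, $R/\fc$ is finite over a subring $O$ equal to $k$ or $k[[s]]$. Put $B=A/\fc A$. Define a category $\cc$ as follows.
\begin{itemize}
\item[--] Its objects are the modules $W\in\cg$ with $\prdim W\leq b$ and $\fc H(W)=0$. The underlying $B$-module of $W$ is $H(W)$.
\item[--] The morphisms from $W$ to $W'$ are the maps $H(g)\colon H(W)\to H(W')$ with $g\in\Hom_A(W',W)$.
\end{itemize}
Since $\cs_b$ is a Serre subcategory, Proposition \ref{p:cut} applies to every submodule $L\subseteq H(W)$. Part (a) shows that $W_L\in\cc$, and part (b) shows that (S) holds.

By Lemma \ref{l:finite-length} or Proposition \ref{p:chain}, there is a rejective chain $\cu_0\supseteq\dots\supseteq\cu_m=0$ in $\cc$ with $Y\in\cu_0$. Its layers have finite global dimension and elementary derived categories. They are semisimple if $O=k$.

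We lift this chain to $\mod A$. Choose $A$-modules $U_j$ which generate $\cu_j$ additively in $\cc$. Define recursively
\[
X_0=Y\oplus U_0,\qquad X_{j+1}=(X_j)_{L_j}\oplus U_{j+1},
\]
where $L_j\subseteq H(X_j)$ is the trace of $\cu_{j+1}$. Then $X_j$ is an additive generator of $\cu_j$. In particular $H(X_m)=0$, so that $\prdim X_m<b$. Let $N_m$ be the module which the induction hypothesis provides for $X_m$. It satisfies $H(N_m)=0$. For $j<m$ put $N_j=X_j\oplus N_{j+1}$.

Fix $j<m$. Let $\Gamma_j=\End_A(N_j)$, and let $f\in\Gamma_j$ be the projection onto $N_{j+1}$. Thus $f\Gamma_jf=\Gamma_{j+1}$. We claim that
\begin{equation}\label{e:ideal}
[N_{j+1}](X_j,N_j)=\{g\colon X_j\to N_j\mid \im H(g)\subseteq L_j\}.
\end{equation}
The inclusion `$\subseteq$' holds because $N_{j+1}$ belongs to $\cu_{j+1}$. The other inclusion follows from Proposition \ref{p:cut}(b), because $(X_j)_{L_j}\in\add N_{j+1}$.

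As a left module, $I=\Gamma_jf\Gamma_j$ is the direct sum of $\Gamma_jf$ and \eqref{e:ideal}. Since $A\in\add N_{j+1}$, Proposition \ref{p:cut}(b) gives a finite resolution of $I$ by modules in $\add\Gamma_jf$. Moreover, \eqref{e:ideal} shows that $H$ induces an isomorphism
\[
\Gamma_j/I=\End_A(X_j)/[N_{j+1}]\cong\bigl(\End_\cc(X_j)/[\cu_{j+1}]\bigr)^{\mathrm{op}}.
\]
So $\Gamma_j/I$ is the opposite of a layer. By duality it also has finite global dimension and an elementary derived category.

We now apply Lemma \ref{l:idempotent} for $j=m-1,\dots,0$, and conclude that $N=N_0$ has the required properties. A semisimple layer contributes finitely many copies of $\cd^b(\mod k)$, which proves the last assertion.
\end{proof}

\section{Common resolutions of Gorenstein singularities}\label{s:gorenstein}

Let $\Lambda=\End_R(M)$ and $\mathbb F=\Hom_R(M,-)$. The functor $\mathbb F$ is left exact and identifies $\add M$ with the projective $\Lambda$-modules. So, if we take $A=\Lambda$ in Setup \ref{S:G}, Lemma \ref{l:reflexive} shows:
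\begin{equation}\label{e:descent}
\text{every module in $\cg$ is $\mathbb F(X')$, where $X'$ is the kernel of a map in $\add M$.}
\end{equation}

\subsection{Crepant resolutions}
Let $R$ be a normal Gorenstein domain and $M\neq0$ reflexive. We use two standard facts \cite[Proposition 2.4]{IR}. The functor $\mathbb F$ is fully faithful on reflexive $R$-modules, and $\Hom_R(\Lambda,R)\cong\Lambda$ as bimodules. If $\Lambda$ is maximal Cohen--Macaulay, adjunction therefore gives
\begin{equation}\label{e:duality}
\Ext^i_\Lambda(T,\Lambda)\cong\Ext^i_R(T,R)
\end{equation}
for all left or right $\Lambda$-modules $T$. In particular, $\grade T$ is the codimension of the support of $T$.

\begin{proof}[Proof of Theorem \ref{t:main}]
The module $Y=\mathbb F(X)$ is reflexive over $R$. By \eqref{e:duality} and local duality, the support of $\Ext^i_\Lambda(Y,\Lambda)$ has codimension at least $i+2$ for all $i\geq1$. The union of these supports is the locus where $Y$ is not projective, which is $Z$.

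Let $\cs_i$ consist of the left $\Lambda$-modules whose support lies in $Z$ and has codimension at least $i+2$ in $\Spec R$. Then Setup \ref{S:G} holds and $Y\in\cg$. By \eqref{e:descent}, the module provided by Theorem \ref{t:algebra} has the form $\mathbb F(N)$ with $N$ reflexive. Since $\mathbb F$ is fully faithful on reflexive modules, $M\oplus X\in\add N$ and $\End_R(N)\cong\End_\Lambda(\mathbb FN)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:common}]
(a) We have just seen that $Z$ has codimension at least three. So $\dim Z\leq1$ for every reflexive $X$. Given two NCRs, take for $X$ the direct sum of the modules defining them.

(b) A reflexive module over a regular local ring is free if its endomorphism ring is free \cite[Theorem 4.4]{AG}. Hence the modules defining two NCCRs are locally free on the regular locus, and $Z$ lies in the singular locus.
\end{proof}

\subsection{Cluster tilting modules}
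Let $R$ be an isolated Gorenstein singularity and $M$ an $n$-cluster tilting module. Then $R\in\add M$, so $\mathbb F$ is fully faithful on $\mod R$. By \cite[Theorem 2.2.3]{Iyama07}, every $X\in\MCM(R)$ admits exact sequences
\begin{equation}\label{e:ct}
0\to M_{n-1}\to\dots\to M_0\to X\to0,\qquad 0\to X\to M^0\to\dots\to M^{n-1}\to0
\end{equation}
with $M_i,M^i\in\add M$. The first stays exact under $\Hom_R(M,-)$, and the second under $\Hom_R(-,M)$. The algebra $\Lambda$ has finite global dimension \cite{IyamaAus}.

Let $e\in\Lambda$ be the projection onto a summand $R$. Since the singularity is isolated, $\underline\Lambda=\Lambda/\Lambda e\Lambda$ has finite length.

\begin{lemma}\label{l:grade}
Every left $\underline\Lambda$-module $T$ has grade at least $n+1$ over $\Lambda$.
\end{lemma}

\begin{proof}
Write $T$ as the cokernel of $\Hom_R(u,M)$ for a map $u\colon C^0\to C^1$ in $\add M$. Since $eT=0$, the map $\Hom_R(u,R)$ is surjective. Hence $u$ is injective with maximal Cohen--Macaulay cokernel. Applying \eqref{e:ct} to this cokernel gives an exact sequence
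\[
0\to C^0\to C^1\to\dots\to C^{n+1}\to0
\]
in $\add M$ such that $\Hom_R(C^\bullet,M)$ is a projective resolution of $T$. The $\Lambda$-dual of this resolution is $\Hom_R(M,C^\bullet)$. Its cohomology vanishes in degrees $0$ and $1$ by left exactness. In degree $j$ with $2\leq j\leq n$, dimension shifting identifies it with $\Ext^{j-1}_R(M,C^0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:relative}]
For any $R$-module $X'$, a projective resolution of $\mathbb F(X')$ comes from a resolution of $X'$ by modules in $\add M$. These are maximal Cohen--Macaulay, so
\begin{equation}\label{e:mcm}
e\,\Ext^i_\Lambda(\mathbb FX',\Lambda)\cong\Ext^i_R(X',R).
\end{equation}

Let $\cs_i$ be the category of left $\underline\Lambda$-modules for $i<n$, and $\cs_i=0$ for $i\geq n$. Setup \ref{S:G} holds by Lemma \ref{l:grade}. We have $\mathbb F(X)\in\cg$ by \eqref{e:ct} and \eqref{e:mcm}. Theorem \ref{t:algebra} and \eqref{e:descent} give a module $N$ with $M\oplus X\in\add N$ and $\mathbb F(N)\in\cg$, such that $\Gamma=\End_R(N)$ has finite global dimension and
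\[
\cd^b(\mod\Gamma)=\langle E_1,\dots,E_m,\ \cd^b(\mod\Lambda)\rangle
\]
with exceptional objects $E_j$. By \eqref{e:mcm}, $N$ is maximal Cohen--Macaulay.

The subcategory $\thick(e\Gamma)$ lies in the last component. So passing to the Verdier quotient does not change morphisms into shifts of the $E_j$, and it replaces the last component by $\Delta_R(\Lambda)$.
\end{proof}

\section{Failure in dimension five}\label{s:five}

In this section $k=\C$. As in \cite{DITV}, the obstruction comes from Grothendieck groups.

\begin{lemma}\label{l:obstruction}
Let $M$, $X$ and $N$ be $R$-modules. If $\End_R(M)$ and $\End_R(M\oplus X\oplus N)$ have finite global dimension, then $G_0(\End_R(X)/[M])$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\Gamma=\End_R(M\oplus X\oplus N)$. The group $G_0(\Gamma)$ is generated by the finitely many indecomposable projective modules. Let $f$ be the projection onto $M\oplus X$. The exact functor $U\mapsto Uf$ from $\mod\Gamma$ to $\mod f\Gamma f$ is essentially surjective, so $G_0(f\Gamma f)$ is finitely generated. By Lemma \ref{l:idempotent}(a), it has $G_0(\End_R(X)/[M])$ as a direct summand.
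\end{proof}

Fix $d\geq5$, let $\underline w=(w_1,\dots,w_{d-2})$, and put
\[
h=w_1^3+w_2^3+w_3^3,\qquad S=\C[[\underline w]]/(h).
\]
The normal domain $S$ is faithfully flat over the local ring at the vertex of the cone over a smooth cubic curve $E$. So $\Cl(S)$ contains the uncountable group $\opname{Pic}(E)/\mathbb Z[\mathcal O_E(1)]$. Since the determinant $G_0(S)\to\Cl(S)$ is surjective, $G_0(S)$ is not finitely generated.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let
\[
\widetilde R=\C[[u,v,y,z,\underline w]]/(uv-yz),\qquad R=\widetilde R/(z-y-h).
\]
Then $R$ is the hypersurface $uv=y(y+h)$ of dimension $d$. Its singular locus is $V(\fp)$, where $\fp=(u,v,y,z)$ and $R/\fp=S$. This locus has dimension $d-3$, so $R$ is a normal domain. Put
\[
M=R\oplus(u,y),\qquad M'=R\oplus(u,z).
\]

We check that $M$ gives an NCCR; the argument for $M'$ is symmetric. Let $\widetilde M=\widetilde R\oplus(u,y)\widetilde R$ and $\widetilde\Lambda=\End_{\widetilde R}(\widetilde M)$. They arise from the standard NCCR of the conifold by adjoining variables, so both are maximal Cohen--Macaulay. The sequence $z-y-h,\underline w$ is regular on $\widetilde R$, with quotient $\overline R=\C[[u,v,y]]/(uv-y^2)$.

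Let $Q$ be $R$ or $\overline R$. Then $\widetilde M\otimes Q$ and $\widetilde\Lambda\otimes Q$ are maximal Cohen--Macaulay over $Q$. In particular $\widetilde M\otimes Q$ is torsion-free, and equals $Q\oplus(u,y)Q$. The natural map
\[
\widetilde\Lambda\otimes Q\to\End_Q(\widetilde M\otimes Q)
\]
is bijective outside $V(u,v,y,z)$, which has codimension at least two. Both sides are reflexive, so it is an isomorphism. Thus $\End_R(M)$ is maximal Cohen--Macaulay, and its quotient by the regular sequence $\underline w$ is the Auslander algebra of the $A_1$-surface singularity $\overline R$. The latter has global dimension two. Hence $\End_R(M)$ has finite global dimension.

Now let $X=(u,z)$. We have $\End_R(X)=R$, so $\End_R(X)/[M]=R/\fb$ for an ideal $\fb$. Multiplication by $1$ and by $y/u$ maps $X$ into $R$, with images $(u,z)$ and $(y,v)$. Composing these with the maps $R\to X$ shows that $\fp\subseteq\fb$.

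The completion of $R_\fp$ is the conifold $uv=yz$ over the residue field of $\fp$. Its class group is $\mathbb Z$, and the ideals $(u,y)$ and $(u,z)$ have classes $1$ and $-1$. So $X_\fp\notin\add M_\fp$, which means that $\fb\subseteq\fp$. Therefore $\End_R(X)/[M]=S$, and Lemma \ref{l:obstruction} proves the first assertion.

For the second, write $P=\C[[x_1,x_2,\underline w]]$ and $S=P/(x_1,x_2,h)$. Let $X$ be the second syzygy of $S$ over $P$, which is reflexive. Since $\Ext^i_P(S,P)=0$ for $i\leq2$, taking syzygies twice gives $\End_P(X)/[P]\cong\End_P(S)=S$, compare \cite{DIITWY}. Again Lemma \ref{l:obstruction} applies.
\end{proof}

For $d=5$ the locus $Z$ has dimension two in both examples, and so does the singular locus of $R$. Hence the bounds in Theorem \ref{t:main} and Corollary \ref{c:common} are optimal.

\section{Related work}\label{s:related}

\subsection{Finiteness of representation dimension}
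Rejective chains and the construction in Lemma \ref{l:finite-length} are due to Iyama \cite{Iyama03,IyamaRej}. Lemma \ref{l:orders} is a reflexive variant of his chain for orders; see also Leuschke \cite{Leuschke}.

Hanihara \cite{Hanihara} recently gave a derived version of Iyama's construction. It completes a dg module with finite-dimensional cohomology over a connective dg algebra to one whose truncated dg endomorphism algebra has finite global dimension. The finite length case of Theorem \ref{t:algebra} is close to this in spirit, with the positive truncation of $\RHom_A(Y,A)$ as the dg module. Proposition \ref{p:cut} keeps the construction among reflexive modules and ordinary algebras. Proposition \ref{p:chain} is the step which goes beyond finite length, and it is what yields the sharp bounds.

\subsection{Resolutions from syzygies}
Dao, Iyama, Iyengar, Takahashi, Wemyss \& Yoshino \cite{DIITWY} enlarge a suitable NCR by a syzygy of a module of large grade whose endomorphism ring already has finite global dimension. Over a regular ring this treats direct sums of vector bundles on the punctured spectrum which have one intermediate cohomology module each. Theorem \ref{t:main} treats all vector bundles. Modifying a module by a pushout in order to change one Ext-module goes back to Auslander \& Bridger \cite{AB}.

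\subsection{Comparing resolutions}
Hu \& Schimpf \cite{HS} construct a projective fourfold with two strongly crepant categorical resolutions which have no common subresolution. Their fourfold is given by an equation of the form $uv=y(y+h)$, and we borrowed this form for Theorem \ref{t:sharp}. Our question is local and goes in the opposite direction, since it asks for a resolution above two given ones. The remaining case of it for isolated singularities is the following.

\begin{question}\label{q:general}
Let $R$ be an isolated Gorenstein singularity without a cluster tilting module. Are any two resolutions given by maximal Cohen--Macaulay generators dominated by a third?
\end{question}

By Theorem \ref{t:algebra} and the proof of Theorem \ref{t:relative}, the answer is yes whenever one such resolution $A$ has the property that all simple left $A/AeA$-modules have grade $\gldim A$. Without a condition on grades, the modules $Y_L$ need not have the properties used above.

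\end{document}
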